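\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Moment Conditions for\\ Differentiable Metropolis--Hastings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When does the differentiable Metropolis--Hastings gradient estimator converge?
Suppose that the performance function has $p$ moments, the score has $r$ moments, and the recoupling time has $\kappa$ moments.
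We prove that for every irreducible sampler the estimator is strongly consistent if $1/p+1/r+1/\kappa\le1$, and obeys a functional central limit theorem if $2/p+2/r+3/\kappa\le1$.
No rate of ergodicity is assumed.
For geometrically ergodic samplers we obtain weaker conditions, which for a bounded score and performance function read $\kappa\ge1/2$ and $\kappa>1$.
All four conditions are optimal, including their boundaries: for every triple of exponents violating one of them we construct a sampler and a coupling for which the conclusion fails.
The proofs use reversibility to express the mean of the estimator as a Dirichlet form, and combine all running alternative chains into one martingale.
\end{abstract}

\section{Introduction}

A Metropolis--Hastings (MH) sampler approximates an expectation $\pi_\theta f$ by averaging $f$ along a Markov chain, and uses the target $\pi_\theta$ only through an unnormalized density $g_\theta$.
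In optimization and sensitivity analysis one also wants
\[
  \left.\frac{\partial}{\partial\theta}\,\pi_\theta f\,\right|_{\theta=\theta_0}.
\]
The differentiable MH (DMH) estimator \cite{Arya23,ASS} extracts this derivative from the same run.
At each transition it splits off an alternative chain that takes the opposite accept/reject decision.
It couples the alternative to the primal chain until they meet, and records the weighted differences in $f$ along the way.

Arya, Schauer and Seyer \cite[Theorem~10]{ASS} proved strong consistency when the score $s=\partial_\theta\log g_\theta$ and the recoupling time are square integrable.
They require in addition that $f$ is bounded, or that the chain is geometrically ergodic with a drift function dominating $|f|^{2+\varepsilon}$.
Their central limit theorem \cite[Theorem~11]{ASS} requires geometric ergodicity and $2+\varepsilon$ moments of the contribution of one alternative.
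They propose to obtain the latter from $4+\varepsilon$ moments of $f$, $s$ and the recoupling time, and they suggest that geometric ergodicity might be relaxed.

In this paper we determine exactly which moments are needed.
Let $f$, $s$ and the recoupling time have $p$, $r$ and $\kappa$ moments, respectively.
For an arbitrary irreducible sampler, the conditions for strong consistency and for the central limit theorem are
\begin{gather}
  \frac1p+\frac1r+\frac1\kappa\le1, \tag{L}\label{L}\\
  \frac2p+\frac2r+\frac3\kappa\le1. \tag{C}\label{C}
\end{gather}
For a geometrically ergodic sampler they become
\begin{gather}
  \frac1p+\frac1r\le1,\qquad \frac1r+\frac1{(p\wedge2)\kappa}\le1,\qquad p>1, \tag{L$'$}\label{Lg}\\
  \frac1p+\frac1r\le\frac12,\qquad \frac2r+\frac1\kappa\le1,\qquad p>2,\qquad\kappa>1. \tag{C$'$}\label{Cg}
\end{gather}
Each condition is sufficient (Theorems~\ref{thm:lln} and~\ref{thm:clt}).
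Whenever one of them fails, there is a counterexample with the given moments (Theorem~\ref{thm:sharp}).
The classification covers all $p,r\in[1,\infty]$ and $\kappa\in(0,\infty)$.
For bounded $f$ and $s$ it reads as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & irreducible & geometrically ergodic\\
\midrule
strong consistency & $\kappa\ge1$ & $\kappa\ge1/2$\\
central limit theorem & $\kappa\ge3$ & $\kappa>1$\\
\bottomrule
\end{tabular}
\end{center}
Thus one additional moment of the recoupling time, beyond the two assumed in \cite{ASS}, replaces geometric ergodicity, and no less will do.
With geometric ergodicity the estimator can be consistent even though the mean recoupling time is infinite.

The main difficulty is that all alternatives share one primal chain, so their contributions are dependent for as long as they run.
We control this dependence with the maximal ergodic theorem.
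What remains is an additive functional of the primal chain, for which no mixing rate is available.
A discrete integration by parts shows that it nevertheless has finite asymptotic variance.

\subsection{Related work on Markov chain gradient estimation}

The estimator, its description as a tail functional of an augmented chain, and the use of Maker's ergodic theorem are taken from \cite{ASS}.
The central limit theorem there rests on the results of Ben Alaya and Pag\`es \cite{BAP} for stopping functionals of mixing sequences.
We use martingale approximation instead, in the tradition of Gordin \cite{Gordin}, Heyde \cite{Heyde}, and Kipnis and Varadhan \cite{KV}.

Douc, Jacob, Lee and Vats \cite{DJLV} use sums of differences along coupled chains to estimate solutions of the Poisson equation, under polynomial moment assumptions on the meeting time.
The same interpretation underlies our proofs.
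For their estimator of the asymptotic variance of a function with $p$ moments they prove a central limit theorem when $4/p+3/\kappa<1$, which is the strict form of \eqref{C} with $r=p$.
Their setting differs from ours in two ways.
Their coupled runs are conditionally independent given the main chain, and their assumption concerns chains started independently from $\pi$, whereas ours concerns chains started one transition apart.

Other estimators of stationary derivatives use likelihood ratios \cite{GO} or measure-valued derivatives \cite{HV}.
Recently Wang and Rhee \cite{WR} combined likelihood ratios with couplings to obtain unbiased estimators with finite variance, assuming a geometric drift condition and geometric meeting time tails.
These works treat different estimators, and we know of no earlier necessary conditions for the DMH estimator.

\subsection{Notation}

The state space $\mathsf X$ is Polish and carries a $\sigma$-finite reference measure.
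The parameter is real, and we omit it when it equals $\theta_0$.
We write $\bar\varphi=\varphi-\pi\varphi$ and $\Delta\varphi(x,y)=\varphi(y)-\varphi(x)$.
The conjugate of an exponent $a$ is $a'$, and $1/\infty=0$.
Covariances and norms of functions on $\mathsf X$ refer to $\pi$.
The constants $C<\infty$ and $\rho<1$, and those implied by $\lesssim$ and $\gtrsim$, may change from line to line.

\section{Differentiable Metropolis--Hastings estimator}

Let $q(y\mid x)$ be a proposal density that does not depend on $\theta$, and put
\[
  \mathsf r_\theta(x,y)=\frac{g_\theta(y)\,q(x\mid y)}{g_\theta(x)\,q(y\mid x)},\qquad
  \alpha_\theta=1\wedge\mathsf r_\theta .
\]
The primal chain draws $X_n^\circ\sim q(\cdot\mid X_n)$ and an independent uniform variable $U_n$, and moves to $X_n^\circ$ if $U_n\le\alpha(X_n,X_n^\circ)$.
We call its kernel $P$.
All chains start in, and hence remain in, the set $\{g>0\}$.
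On this set we assume that $g_\theta(x)$ is differentiable at $\theta_0$.

Let $\chi(x,y)$ equal $1$, $\frac12$ or $0$ according as $\mathsf r(x,y)$ is less than, equal to or greater than one.
Then $\partial_\theta\alpha=\alpha\chi\,\Delta s$.
If $\mathsf r(x,y)=1$ and $s(x)\ne s(y)$, then $\alpha_\theta(x,y)$ has a kink, and the formula gives its symmetric derivative.

A coupling of the proposals is specified by a measurable map $\tilde q$.
We require that $\tilde q(\epsilon,x,X^\circ,y)\sim q(\cdot\mid y)$ whenever $X^\circ\sim q(\cdot\mid x)$ and $\epsilon$ is an independent uniform variable.

\begin{construction}[DMH estimator, \cite{ASS}]\label{con:dmh}
Let $\beta_n=(\alpha\chi)(X_n,X_n^\circ)\in[0,1]$.
If $\beta_n>0$, start an alternative chain at $Y_{n,1}=X_n$ if the $n$th proposal is accepted, and at $Y_{n,1}=X_n^\circ$ if it is rejected.
From $Y_{n,k}$ the alternative proposes
\[
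  \tilde q(\epsilon_{n,k},X_{n+k},X^\circ_{n+k},Y_{n,k}),
\]
where the $\epsilon_{n,k}$ are independent and uniform.
It accepts or rejects by the MH rule, using the primal variable $U_{n+k}$.
If $\beta_n=0$, put $Y_{n,k}=X_{n+k}$.
Define
\begin{gather*}
  W_n=\beta_n\,\Delta s(X_{n+1},Y_{n,1}),\qquad
  Z_{n,k}=W_n\,\Delta f(X_{n+k},Y_{n,k}),\\
  h_{n,L}=\sum_{k=1}^{L-1}Z_{n,k},\qquad
  S_N=\sum_{n=0}^{N-1}h_{n,N-n}.
\end{gather*}
The DMH estimator is $G_N=S_N/N$.
The $n$th recoupling time is $\tau_n=\inf\{k\ge1:Y_{n,k}=X_{n+k}\}$.
\end{construction}

The weight $W_n$ equals $\partial_\theta\alpha$ after a rejection and $-\partial_\theta\alpha$ after an acceptance, as in \cite{ASS}.
We write $\Pr_x$ for the law of the construction started at $X_0=x$, and $\Pr$ for its stationary version, indexed by $n\in\mathbb Z$.
The $\sigma$-algebra $\F_t$ is generated by $X_n$ for $n\le t$, by $(X_n^\circ,U_n)$ for $n<t$, and by $\epsilon_{n,k}$ for $n+k<t$.
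Thus $Z_{n,k}$ is $\F_{n+k}$-measurable.
Once split off, each alternative is a Markov chain with kernel $P$ with respect to this filtration, as is the primal chain.

\section{Main results}

We make one assumption on the sampler, one on the functions involved, and one on the coupling.
Fix $p,r\in[1,\infty]$ and $\kappa\in(0,\infty)$.

\begin{assumption}\label{a1}
The MH chain is $\pi$-irreducible.
\end{assumption}

\begin{assumption}\label{a2}
We have $f\in L^p(\pi)$ and $s\in L^r(\pi)$.
\end{assumption}

\begin{assumption}\label{a3}
The coupling is faithful, that is $\tilde q(\epsilon,x,x^\circ,x)=x^\circ$, and $\E[\beta_0\tau_0^\kappa]<\infty$.
\end{assumption}

Assumption~\ref{a1} makes the chain positive Harris recurrent \cite[Corollary~2]{Tierney}.
It also makes the stationary sequence $(X_n,X_n^\circ,U_n,(\epsilon_{n,k})_k)$ ergodic \cite[Corollary~5]{ASS}.
The moment condition in Assumption~\ref{a3} follows from $\E\tau_0^\kappa<\infty$.
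For $\kappa=2$ this is the averaged form in which the recoupling assumption of \cite{ASS} enters the proofs there.

When $1/p+1/r\le1$ we put
\[
  \gamma=\Cov(s,f).
\]
This is the derivative of $\pi_\theta f$ at $\theta_0$ whenever $\int g_\theta$ and $\int fg_\theta$ may be differentiated under the integral sign.
Our limit theorems are stated for $\gamma$ and do not otherwise need this interchange.

\begin{example}[Independent MH with unbounded weights]
Let $q(\cdot\mid x)=q$, let $\omega=d\pi/dq$, and give both chains the same proposal.
Suppose they start at $x,y$ with $\omega(x)\ge\omega(y)$.
Until the chain at $x$ accepts, the weight of the other chain stays at most $\omega(x)$.
They therefore meet no later than this acceptance, which has probability $\gtrsim1/(1\vee\omega(x))$ at each step.
For $\kappa\ge1$ it follows that
\[
  \E[\beta_0\tau_0^\kappa]
  \lesssim\iint\bigl(\omega(x)\wedge\omega(y)\bigr)\bigl(1\vee\omega(x)\vee\omega(y)\bigr)^\kappa q(dx)q(dy)
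  \lesssim1+\pi(\omega^{\kappa-1}).
\]
For bounded $f$ and $s$, the theorems below give strong consistency for every irreducible independence sampler, and a central limit theorem when $\pi(\omega^2)<\infty$.
Geometric ergodicity would require $\omega$ to be essentially bounded \cite{MT96}.
\end{example}

\subsection{Law of the split}\label{sec:split}

The law of an accepted transition is the symmetric sub-probability measure
\[
  m(dx,dy)=\pi(dx)\,q(dy\mid x)\,\alpha(x,y).
\]
It represents the Dirichlet form of the chain:
\[
  \mathcal E(\varphi,\psi)=\pi\bigl(\psi\,(I-P)\varphi\bigr)=\tfrac12\int\Delta\varphi\,\Delta\psi\,dm .
\]
Let $\Pr^\beta$ be the sub-probability measure with expectation $\E^\beta[\,\cdot\,]=\E[\beta_0\,\cdot\,]$.
Under it, the state of the pair just after the split is closely related to $m$.
The proofs for this section are in Appendix~\ref{app:split}.

\begin{lemma}[Law of the split]\label{lem:split}
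Let $\lambda$ be the law of $(X_1,Y_{0,1})$ under $\Pr^\beta$.
Then $\lambda(dx,dy)+\lambda(dy,dx)=m(dx,dy)$.
In particular, under $\Pr^\beta$ the path laws of $(X_k)_{k\ge1}$ and $(Y_{0,k})_{k\ge1}$ are both bounded above by the path law of the stationary chain.
\end{lemma}

\begin{proposition}[Mean in stationarity]\label{prop:mean}
Under Assumptions~\ref{a1} and~\ref{a2}, if $1/p+1/r\le1$, then $\E h_{0,L}=\gamma-\Cov(s,P^{L-1}f)$ for $L\ge1$.
Consequently
\[
  \E G_N=\gamma-\frac1N\sum_{k=0}^{N-1}\Cov(s,P^kf)\longrightarrow\gamma .
\]
\end{proposition}

\begin{remark}
Theorem~9 of \cite{ASS} asserts that $\E G_N=\gamma$ for every $N$.
This cannot hold as stated, since $G_1=0$.
The additional term above is the effect of differentiating the initial distribution, and it vanishes in the limit.
We do not use that theorem.
\end{remark}

\subsection{Tail functional}\label{sec:tail}

Under Assumption~\ref{a3} we have $Z_{n,k}=0$ for $k\ge\tau_n$.
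Hence $h_{n,L}$ converges almost surely to a limit $h_n$ as $L\to\infty$.
Without a mixing rate, $h_n$ can be of order $\tau_n$ even for bounded $f$ and $s$.
Under geometric ergodicity there is cancellation within the sum, which leads to the weaker condition \eqref{Lg}.
The following is proved in Appendix~\ref{app:tail}.

\begin{proposition}[Integrability]\label{prop:int}
Suppose that Assumptions~\ref{a1}--\ref{a3} hold, and that either \eqref{L} holds, or the chain is geometrically ergodic and \eqref{Lg} holds.
Then $\E\sup_L|h_{0,L}|<\infty$ and $\E h_0=\gamma$.
\end{proposition}

\subsection{Limit theorems}\label{sec:limit}

We now state the two positive results.
Their proofs are in Appendix~\ref{app:limit}.

\begin{theorem}[Strong consistency]\label{thm:lln}
Suppose that Assumptions~\ref{a1}--\ref{a3} hold, and that either \eqref{L} holds, or the chain is geometrically ergodic and \eqref{Lg} holds.
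Then $G_N\to\gamma$ $\Pr_x$-almost surely for every starting state $x$, and in $L^1(\Pr)$.
\end{theorem}

\begin{theorem}[Functional central limit theorem]\label{thm:clt}
Suppose that Assumptions~\ref{a1}--\ref{a3} hold, and that either \eqref{C} holds, or the chain is geometrically ergodic and \eqref{Cg} holds.
Then $N\,\E(G_N-\gamma)^2$ converges to a finite limit $\sigma^2\ge0$, and
\[
  \left(\frac{S_{\lfloor Nt\rfloor}-\lfloor Nt\rfloor\gamma}{\sqrt N}\right)_{0\le t\le1}
  \xrightarrow[N\to\infty]{\mathcal D}(\sigma B_t)_{0\le t\le1}
\]
in $D[0,1]$, where $B$ is a standard Brownian motion.
In particular $\sqrt N(G_N-\gamma)$ converges in distribution to $\mathsf N(0,\sigma^2)$.

The convergence in distribution holds under $\Pr$, and under $\Pr_x$ whenever all $\tau_n$ are $\Pr_x$-almost surely finite.
This includes $\pi$-almost every $x$, and every $x$ if the coupled chains meet from every pair of states.
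\end{theorem}

The two settings of the consistency theorem in \cite{ASS} correspond to $(p,r,\kappa)=(\infty,2,2)$ in \eqref{L} and to $(2+\varepsilon,2,2)$ in \eqref{Lg}.
In the second setting $(2,2,1)$ already suffices.
For the central limit theorem, the exponents $(4+\varepsilon,4+\varepsilon,4+\varepsilon)$ proposed there can be lowered to $(4,4,2)$ under geometric ergodicity.

\subsection{Optimality}\label{sec:sharp}

None of the four conditions can be weakened.
The counterexamples are constructed in Appendix~\ref{app:sharp}.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $p,r\in[1,\infty]$ and $\kappa\in(0,\infty)$.
\begin{enumerate}
\item[(i)] If \eqref{L} fails, there are a target, a proposal, a coupling and a function $f$ satisfying Assumptions~\ref{a1}--\ref{a3} such that $\pi_\theta f=0$ for all $\theta$, while $G_N$ is not tight under $\Pr$.
If \eqref{C} fails, the same holds with $\sqrt N\,G_N$ in place of $G_N$.
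\item[(ii)] If \eqref{Lg} or \eqref{Cg} fails, the corresponding statement in (i) holds with a geometrically ergodic chain.
\end{enumerate}
In all these examples $\alpha_\theta$ is differentiable at $\theta_0$, and the law of $G_N$ is symmetric.
\end{theorem}

The exponent three has a simple explanation.
Suppose that the chain spends a fraction $\mu$ of its time in a region where visits last about $T$ steps, and where alternatives do not recouple until the visit ends.
One visit creates about $T$ alternatives.
A single event in the primal chain can then change all their contributions by about $T$ each.
Visits occur at rate $\mu/T$, so the region adds $(\mu/T)\,T^4=\mu T^3$ to the asymptotic variance.

\section{Extensions}

\subsection{Other acceptance rules}
The proofs of Theorems~\ref{thm:lln} and~\ref{thm:clt} use the acceptance rule only through the symmetry of $m$ and the relation $\partial_\theta\alpha=\alpha\chi\Delta s$, where $0\le\chi\le1$ and $\chi(x,y)+\chi(y,x)=1$ for $m$-almost every pair.
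They therefore apply to a Harris recurrent sampler with Barker's rule $\alpha=\mathsf r/(1+\mathsf r)$, for which $\chi=1-\alpha$.

\subsection{Scope}
Theorem~\ref{thm:sharp} concerns the class of all faithful couplings with the given moments.
A particular coupling may behave better than its moments alone guarantee.
We do not treat pruning of alternatives or proposals that depend on $\theta$.

\appendix

\section{Proofs of Section~\ref{sec:split}}\label{app:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
After a rejection $(X_1,Y_{0,1})=(X_0,X_0^\circ)$, and after an acceptance the two coordinates are exchanged.
Since $m$ is symmetric,
\[
  \lambda(dx,dy)=m(dx,dy)\bigl[\chi(x,y)(1-\alpha(x,y))+\chi(y,x)\alpha(y,x)\bigr].
\]
Adding the same expression with $x$ and $y$ exchanged gives the first claim, because $\chi(x,y)+\chi(y,x)=1$ $m$-almost everywhere.
Both marginals of $m$ are at most $\pi$.
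As $\beta_0$ is $\F_1$-measurable, the Markov property gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Let $\varphi\in L^a(\pi)$ and $\psi\in L^b(\pi)$ with $1/a+1/b\le1$.
Summing $\mathcal E(P^k\varphi,\psi)$ over $0\le k<L$ gives
\begin{equation}\label{eq:tel}
  \tfrac12\int\Delta\psi\sum_{k=0}^{L-1}\Delta P^k\varphi\,dm=\Cov(\psi,\varphi)-\Cov(\psi,P^L\varphi).
\end{equation}
The Ces\`aro means of the last term tend to zero.
For $a<\infty$ this is the mean ergodic theorem, and for $a=\infty$ it follows from that theorem and dominated convergence.

By the Markov property, Lemma~\ref{lem:split} and the symmetry of the integrand,
\[
  \E Z_{0,k}=\int\Delta s\,\Delta P^{k-1}f\,d\lambda=\tfrac12\int\Delta s\,\Delta P^{k-1}f\,dm .
\]
Now apply \eqref{eq:tel} with $(\varphi,\psi)=(f,s)$.
\end{proof}

\section{Proofs of Section~\ref{sec:tail}}\label{app:tail}

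Write $w_n=|\Delta s(X_{n+1},Y_{n,1})|$, so that $|W_n|=\beta_nw_n$.
By Lemma~\ref{lem:split}, $w_0\in L^r(\Pr^\beta)$.
For $\varphi\in L^a(\pi)$ with $a>1$, put
\[
  \varphi^*=\sup_{L\ge1}\frac1L\sum_{k=1}^L\bigl(|\varphi(X_k)|+|\varphi(Y_{0,k})|\bigr).
\]
Lemma~\ref{lem:split} and the maximal ergodic theorem give $\varphi^*\in L^a(\Pr^\beta)$.
By faithfulness,
\begin{equation}\label{eq:max}
  \sum_{k\ge1}|\Delta\varphi(X_k,Y_{0,k})|\le\tau_0\,\varphi^* .
\end{equation}
Since $\beta_0\le1$, we also have $\|\beta_0\xi\|_{L^a(\Pr)}\le\|\xi\|_{L^a(\Pr^\beta)}$ for all $a\ge1$.

A reversible geometrically ergodic chain has a spectral gap in $L^2(\pi)$ \cite{RR,RT}.
By Riesz--Thorin interpolation, for every $a\in(1,\infty)$ there are $C$ and $\rho<1$ with
\begin{equation}\label{eq:gap}
  \|P^\ell\varphi-\pi\varphi\|_a\le C\rho^\ell\|\varphi\|_a,\qquad\ell\ge0 .
\end{equation}
In this case, for $1<p<\infty$, the function $F=\sum_{k\ge0}P^k\bar f$ lies in $L^p(\pi)$ and solves $F-PF=\bar f$.

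\begin{lemma}[Decoupling]\label{lem:dec}
Suppose that the chain is geometrically ergodic and $1<a<\infty$.
Let $V_k$ be either $X_k$ or $Y_{0,k}$.
For $t\ge1$, $\ell\ge0$, $\varphi\ge0$ and $\F_t$-measurable $\xi\ge0$,
\[
  \E^\beta[\xi\,\varphi(V_{t+\ell})]\le\pi\varphi\;\E^\beta[\xi]+C\rho^\ell\,\|\xi\|_{L^{a'}(\Pr^\beta)}\|\varphi\|_a .
\]
\end{lemma}

\begin{proof}
The left side equals $\E^\beta[\xi\,P^\ell\varphi(V_t)]$.
Subtract $\pi\varphi\,\E^\beta[\xi]$, and apply H\"older's inequality, Lemma~\ref{lem:split} and \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
Suppose first that \eqref{L} holds, so that $p>1$.
Put $\hat h_n=\sum_k|Z_{n,k}|$.
By \eqref{eq:max} and H\"older's inequality,
\begin{equation}\label{eq:hhat}
  \hat h_0\le\beta_0w_0\tau_0f^*,\qquad w_0\tau_0f^*\in L^u(\Pr^\beta),\qquad
  \frac1u=\frac1p+\frac1r+\frac1\kappa .
\end{equation}
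Since $u\ge1$, the supremum of $|h_{0,L}|$ is integrable.

Now suppose that the chain is geometrically ergodic and \eqref{Lg} holds.
Then $r>1$, so if $p=\infty$ we may lower it to a finite value for which \eqref{Lg} still holds.
Let $\bar p=p\wedge2$ and
\[
  \varphi_j(x)=\E_x\max_{1\le l\le2^j}\Bigl|\sum_{k=0}^{l-1}\bar f(X_k)\Bigr|.
\]
Clearly $\|\varphi_j\|_p\le2^j\|\bar f\|_p$.
We have
\[
  \sum_{k=0}^{l-1}\bar f(X_k)=F(X_0)-F(X_l)+\sum_{k=1}^l\bigl(F(X_k)-PF(X_{k-1})\bigr).
\]
Apply Burkholder's inequality in $L^{\bar p}$ to the martingale, and use $\max_l|F(X_l)|^{\bar p}\le\sum_l|F(X_l)|^{\bar p}$.
This gives $\pi\varphi_j\lesssim2^{j/\bar p}$.

Split the sum defining $h_{0,L}$ into dyadic blocks, and condition at the start of each block.
With $V$ ranging over the two chains,
\[
  \E\sup_L|h_{0,L}|\le\sum_V\sum_{j\ge0}\E^\beta\bigl[w_0\one_{\{\tau_0>2^j\}}\varphi_j(V_{2^j})\bigr].
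\]
The term $j=0$ is finite because $r\ge p'$.
For $j\ge1$ enlarge the event to $\{\tau_0>2^{j-1}\}$, and apply Lemma~\ref{lem:dec} with $a=p$ and $t=\ell=2^{j-1}$.
The resulting sum is at most
\[
  C\sum_{j\ge1}\Bigl(2^{j/\bar p}\,\E^\beta\bigl[w_0\one_{\{\tau_0>2^{j-1}\}}\bigr]+2^j\rho^{2^{j-1}}\Bigr)
  \lesssim1+\E^\beta\bigl[w_0\tau_0^{1/\bar p}\bigr].
\]
This is finite by H\"older's inequality and the second condition in \eqref{Lg}.

In both cases $\E h_{0,L}\to\E h_0$ by dominated convergence.
By Proposition~\ref{prop:mean} the Ces\`aro limit of this sequence is $\gamma$.
\end{proof}

\section{Proofs of Section~\ref{sec:limit}}\label{app:limit}

Let $\mathsf T$ denote the time shift.
We use two classical results.

\emph{Maker's theorem} \cite{Maker}, in the form recalled in \cite[Appendix~C]{ASS}.
In an ergodic system, if $\xi_L\to\xi$ almost surely and $\sup_L|\xi_L|$ is integrable, then $N^{-1}\sum_{n<N}\xi_{N-n}\circ\mathsf T^n\to\E\xi$ almost surely and in $L^1$.

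\emph{The Kipnis--Varadhan theorem} \cite[Theorem~1.3]{KV}.
Let the chain be stationary, ergodic and reversible.
Suppose that $\varphi\in L^2(\pi)$ satisfies
\begin{equation}\label{eq:kv}
  |\Cov(\varphi,\psi)|\le C\,\mathcal E(\psi,\psi)^{1/2}\qquad\text{for all }\psi\in L^2(\pi).
\end{equation}
Then $\sum_{n<N}\bar\varphi(X_n)$ is the sum of a martingale with square integrable increments of the form $K(X_n,X_{n+1})$ and a remainder $\xi_N$.
The remainder satisfies $\E\xi_N^2=o(N)$, and $N^{-1/2}\max_{n\le N}|\xi_n|\to0$ in probability.

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Convergence under $\Pr$ follows from Proposition~\ref{prop:int} and Maker's theorem.
For other starting states write $S_N=h_{0,N}+S_{N-1}\circ\mathsf T$.
The primal and the alternative chain both obey the law of large numbers for Harris chains, so $h_{0,N}/N\to0$ $\Pr_x$-almost surely.
Hence $x\mapsto\Pr_x(G_N\to\gamma)$ is a bounded harmonic function that equals one $\pi$-almost everywhere.
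By Harris recurrence it is constant \cite[Theorem~17.1.5]{MT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Until the last step we work under $\Pr$, and we write $\Pi_t=\E[\,\cdot\mid\F_t]$.
Under \eqref{Cg} we may assume that $p$ and $r$ are finite and larger than two.
Indeed $r>2$ is forced by the second inequality, and an infinite exponent can be lowered because $p>2$, $r>2$ and $\kappa>1$.

\medskip\noindent\emph{Step 1: a martingale decomposition.}
For $j\ge1$ define
\[
  \Xi_{n,j}=\sum_{k\ge j}\Pi_{n+j}Z_{n,k},\qquad
  D_{n,j}=\Xi_{n,j}-\Pi_{n+j-1}\Xi_{n,j},\qquad
  H(X_n)=\Pi_n\Xi_{n,1}.
\]
The series converges absolutely in $L^1$, by \eqref{eq:hhat} in the first case and by \eqref{eq:gap} in the second.
By Proposition~\ref{prop:int}, $\pi H=\gamma$.
Since $Z_{n,j}=\Xi_{n,j}-\Xi_{n,j+1}+D_{n,j+1}$, telescoping gives
\begin{equation}\label{eq:dec}
  S_N=\sum_{n=0}^{N-1}H(X_n)+\sum_{t=1}^N\sum_{j=1}^tD_{t-j,j}-R_N,\qquad
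  R_N=\sum_{n=0}^{N-1}\Xi_{n,N-n}.
\end{equation}
We shall verify three statements:
\begin{enumerate}
\item[(a)] the series $\sum_{j\ge1}D_{-j,j}$ converges in $L^2$;
\item[(b)] $\E\max_{t\le N}R_t^2=o(N)$;
\item[(c)] $H\in L^2(\pi)$, and $H$ satisfies \eqref{eq:kv}.
\end{enumerate}
Given (a), the variables $D_t=\sum_{j\ge1}D_{t-j,j}$ are stationary square integrable martingale differences.
The double sum in \eqref{eq:dec} differs from $\sum_{t\le N}D_t$ by a martingale whose second moment is
\[
  \sum_{t\le N}\Bigl\|\sum_{j>t}D_{-j,j}\Bigr\|_2^2=o(N).
\]
Now use (b), (c), Doob's inequality and the Kipnis--Varadhan theorem.
They show that $S_N-N\gamma$ is a martingale with stationary ergodic increments $D_t+K(X_{t-1},X_t)$, plus a remainder.
The remainder is $o(\sqrt N)$ in $L^2$, and its maximum up to time $N$ is $o(\sqrt N)$ in probability.
The martingale invariance principle \cite[Theorem~18.3]{Bill} then proves the theorem under $\Pr$, with
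\[
  \sigma^2=\E\bigl(D_1+K(X_0,X_1)\bigr)^2 .
\]

\medskip\noindent\emph{Step 2: statements (a) and (b) under \eqref{C}.}
With $u$ as in \eqref{eq:hhat}, condition \eqref{C} says that $2/u+1/\kappa\le1$.
By Doob's inequality, $M_n=\sup_t\Pi_t\hat h_n$ is a stationary sequence in $L^u$, and $M_n\ge\hat h_n$.
By the maximal ergodic theorem, $M^*=\sup_LL^{-1}\sum_{d=0}^{L-1}M_d$ is also in $L^u$.
Put
\[
  A_n=\hat h_n\sum_{d=0}^{\tau_n-1}M_{n+d}.
\]
H\"older's inequality gives the key estimate
\begin{equation}\label{eq:key}
  \E A_0\le\E^\beta\bigl[(w_0\tau_0f^*)\,\tau_0\,M^*\bigr]<\infty .
\end{equation}

In the present case $D_{n,j}=\Pi_{n+j}h_n-\Pi_{n+j-1}h_n$.
For $1\le a\le b$ and $0\le d\le b-a$, stationarity and orthogonality of martingale increments give
\[
  \sum_{j=a}^{b-d}\E[D_{-j,j}D_{-j-d,j+d}]
  =\sum_{j=a}^{b-d}\E[D_{d,j}\,h_0]
  =\E\bigl[(\Pi_bh_d-\Pi_{d+a-1}h_d)\,h_0\bigr].
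\]
The variable $h_0\one_{\{\tau_0<d+a\}}$ is $\F_{d+a-1}$-measurable and does not contribute to the last expectation.
That expectation is therefore at most $2\E[M_d\hat h_0\one_{\{\tau_0\ge d+a\}}]$ in absolute value.
Summing over $d$, we find
\[
  \Bigl\|\sum_{j=a}^bD_{-j,j}\Bigr\|_2^2\le4\,\E\bigl[A_0\one_{\{\tau_0\ge a\}}\bigr].
\]
By \eqref{eq:key} this tends to zero as $a\to\infty$, which proves (a).

For (b), note that $|R_t|\le\Pi_t\hat R_t$, where $\hat R_t=\sum_{0\le n<t}\hat h_n\one_{\{\tau_n>t-n\}}$.
Expand the square, and assign each product to its smaller index:
\[
  \hat R_t^2\le2\sum_{0\le n<t}A_n\one_{\{\tau_n>t-n\}}.
\]
Hence, for every $L$,
\[
  \max_{t\le N}\hat R_t^2\le2\sum_{0\le n<N}A_n\one_{\{\tau_n>L\}}+2L\max_{0\le n<N}A_n .
\]
The $A_n$ are identically distributed and integrable, so the expectation of the last maximum is $o(N)$.
Letting $N\to\infty$ and then $L\to\infty$ gives $\E\max_{t\le N}\hat R_t^2=o(N)$.
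Doob's inequality, applied to the martingale $\Pi_t(\max_{i\le N}\hat R_i)$, proves (b).

\medskip\noindent\emph{Step 3: statement (c) under \eqref{C}.}
We have $H(X_0)=\Pi_0h_0\in L^2$.
For $\varphi\in L^a(\pi)$ with $1/a+1/\kappa\le1$, put $\Phi_\varphi=\sum_{k\ge0}\Delta P^k\varphi$.
At the point $(X_1,Y_{0,1})$ the sum of the absolute values of the terms is at most $\Pi_1(\tau_0\varphi^*)$, by \eqref{eq:max}.
By Lemma~\ref{lem:split}, this sum and $\Phi_\varphi$ belong to $L^e(m)$, where $1/e=1/a+1/\kappa$.
Dominated convergence in \eqref{eq:tel} then gives
\begin{equation}\label{eq:poisson}
  \tfrac12\int\Phi_\varphi\,\Delta\psi\,dm=\Cov(\varphi,\psi)
  \qquad\text{if }\psi\in L^b(\pi),\quad\frac1a+\frac1b+\frac1\kappa\le1 .
\end{equation}

Let $\psi$ be bounded, and abbreviate $\chi=\chi(x,y)$.
The function $\Phi_f\Delta s$ is symmetric, so it takes the same value whether the first proposal is accepted or rejected.
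Using this, and then symmetrizing, we obtain
\[
  \pi(H\psi)=\int\chi\,\psi(x)\,\Phi_f\,\Delta s\,dm
  =\tfrac12\int\bigl[\chi\psi(x)+(1-\chi)\psi(y)\bigr]\Phi_f\,\Delta s\,dm .
\]
With $\tilde s(x,y)=\chi s(y)+(1-\chi)s(x)$ we have the discrete product rule
\[
  \bigl[\chi\psi(x)+(1-\chi)\psi(y)\bigr]\Delta s=\Delta(s\psi)-\tilde s\,\Delta\psi .
\]
Applying \eqref{eq:poisson} to the pair $(f,s\psi)$ yields
\[
  \pi(H\psi)=\pi(\bar fs\psi)-\tfrac12\int\tilde s\,\Phi_f\,\Delta\psi\,dm .
\]
Since $\pi H=\gamma=\pi(\bar fs)$, a second application of \eqref{eq:poisson}, now to $(\bar fs,\psi)$, gives
\[
  \Cov(H,\psi)=\tfrac12\int\bigl(\Phi_{\bar fs}-\tilde s\,\Phi_f\bigr)\Delta\psi\,dm .
\]
Both $\Phi_{\bar fs}$ and $\tilde s\,\Phi_f$ lie in $L^u(m)\subset L^2(m)$.
The Cauchy--Schwarz inequality proves \eqref{eq:kv} for bounded $\psi$, and density extends it to $L^2(\pi)$.

\medskip\noindent\emph{Step 4: statements (a)--(c) under \eqref{Cg}.}
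Now $\Xi_{n,j}=W_n\Delta F(X_{n+j},Y_{n,j})$, which vanishes if $\tau_n\le j$.
It suffices to show that
\[
  \Lambda=\sum_{j\ge1}|\Xi_{-j,j}|\in L^2 .
\]
Indeed, (a) is then immediate, and (b) follows from $|R_t|\le\Lambda\circ\mathsf T^t$.
Also $H\in L^2(\pi)$, and the spectral gap gives \eqref{eq:kv} for every square integrable function.

Fix $d\ge0$.
Let $V$ range over the primal chain and the alternatives split off at times $0$ and $d$, each indexed by absolute time.
For $k\ge1$,
\[
  |\Xi_{0,d+k}\,\Xi_{d,k}|\le2\,\beta_0w_0\one_{\{\tau_0>d\}}\;\beta_dw_d\one_{\{\tau_d>\lceil k/2\rceil\}}\sum_VF(V_{d+k})^2 .
\]
By \eqref{eq:gap} in $L^{p/2}(\pi)$, we have $P^{\lfloor k/2\rfloor}(F^2)\le\pi(F^2)+\rho^ke_k$, where $e_k\ge0$ and $\sup_k\|e_k\|_{p/2}<\infty$.
Condition on $\F_{d+\lceil k/2\rceil}$, and use $\sum_k\one_{\{\tau_d>\lceil k/2\rceil\}}\le2\tau_d$.
Since $\E\Lambda^2\le2\sum_{d\ge0}\sum_{k\ge1}\E|\Xi_{0,d+k}\Xi_{d,k}|$, it remains to bound
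\begin{equation}\label{eq:two}
  \sum_{d\ge0}\E^\beta\bigl[w_0\one_{\{\tau_0>d\}}\,\beta_dw_d\tau_d\bigr]
  \quad\text{and}\quad
  \sup_k\sum_{d\ge0}\E^\beta\bigl[w_0\one_{\{\tau_0>d\}}\,\beta_dw_d\,e_k(V_{d+\lceil k/2\rceil})\bigr].
\end{equation}
The terms with $d=0$ are bounded by H\"older's inequality, because $2/r+1/\kappa\le1$ and $2/r+2/p\le1$.

For $d\ge1$, use Young's inequality
\[
  w_de_k\le w_d^{r-1}+\tilde e_k,\qquad\tilde e_k=e_k^{(r-1)/(r-2)} .
\]
The functions $\tilde e_k$ are bounded in $L^{r'}(\pi)$, because $r/(r-2)\le p/2$.
The variables $\beta_dw_d^{r-1}$ and $\beta_dw_d\tau_d$ belong to $L^{r'}(\Pr)$, the second because $1/r+1/\kappa\le1/r'$.

Condition these variables, and $\beta_d\tilde e_k(V_{d+\lceil k/2\rceil})$, on $\F_d$.
When $V$ is the alternative split off at time $0$, first drop the factor $\beta_d$.
Each conditional expectation then has the form $\varphi(X_d)$ or $\varphi(Y_{0,d})$.
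Here $\varphi$ does not depend on $d$, and by Lemma~\ref{lem:split} and Jensen's inequality $\|\varphi\|_{r'}$ is bounded uniformly in $k$.
Apply Lemma~\ref{lem:dec} with $a=r'$, $t=\lceil d/2\rceil$ and $\ell=\lfloor d/2\rfloor$.
It bounds the terms with $d\ge1$ in \eqref{eq:two} by
\[
  C\sum_{d\ge1}\Bigl(\E^\beta\bigl[w_0\one_{\{\tau_0>\lceil d/2\rceil\}}\bigr]+\rho^{\lfloor d/2\rfloor}\Bigr)
  \lesssim1+\E^\beta[w_0\tau_0]<\infty .
\]

\medskip\noindent\emph{Step 5: other starting states.}
The chain is aperiodic.
Otherwise $m$-almost every pair would lie in two different cyclic classes and could never meet, contrary to Assumption~\ref{a3}.
Hence $\|P^j(x,\cdot)-\pi\|_{\mathrm{TV}}\to0$ for every $x$ \cite[Theorem~13.3.3]{MT}.

Suppose that all $\tau_n$ are $\Pr_x$-almost surely finite, and fix $j$.
Then
\[
  S_t-S_{t-j}\circ\mathsf T^j=\sum_{n=0}^{j-1}h_{n,t-n}
\]
is almost surely bounded in $t\ge j$.
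The law of $(S_t\circ\mathsf T^j)_t$ under $\Pr_x$ is within $\|P^j(x,\cdot)-\pi\|_{\mathrm{TV}}$ of the law of $(S_t)_t$ under $\Pr$.
A fixed delay of $j$ steps does not alter the Brownian limit.
Letting $N\to\infty$ and then $j\to\infty$ completes the proof.
\end{proof}

\section{Proofs of Section~\ref{sec:sharp}}\label{app:sharp}

In both constructions we specify $g$ and $s$, and put
\[
  g_\theta=g\,\bigl(1+\tfrac12\sin(2\theta s)\bigr),\qquad\theta_0=0 .
\]
The function $f$ is odd in a sign $b$ on which $g$ and $s$ do not depend, so $\pi_\theta f=0$.
The Hastings ratio equals one only between states with the same value of $s$, so $\alpha_\theta$ is differentiable at zero.
The type of a move can always be read off from the primal state and its proposal.
In particular, all alternatives observe the same type.

Let $a=1$ when disproving consistency and $a=2$ when disproving the central limit theorem.
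We shall write $S_N$ as a linear combination of independent uniform signs, with a coefficient vector $\Gamma$ that is independent of the signs.
Its law is then symmetric.
By the Paley--Zygmund inequality, $|S_N|\ge\frac12\|\Gamma\|_2$ with conditional probability at least $3/16$.
It therefore suffices to find $N_j$ and $x_j\to\infty$ such that, for $N=N_j$,
\begin{equation}\label{eq:goal}
  \|\Gamma\|_2\ge x_jN_j^{1/a}\qquad\text{with probability bounded away from zero.}
\end{equation}
Below, $j$ is large and implied constants do not depend on it.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
\emph{The sampler.}
The state space consists of an atom $o$ and, for each $j\ge2$, a \emph{trap} of states $(j,e,b,c,v)$.
Here $e,b\in\{\pm1\}$, $c\in\{0,1\}$ and $v\in[0,1]$.
Let $T_j=2^j$ and $\mu_j=\delta_0j^{-2}T_j^{-\kappa}$, with $\delta_0>0$ small.
On trap $j$ put
\[
  g=\tfrac15\mu_j4^{-c},\qquad s=e\,c\,T_j^{\kappa/r},\qquad f=b\,T_j^{\kappa/p}.
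\]
Put $g(o)=1-\sum_j\mu_j$ and $s(o)=f(o)=0$.
Trap $j$ has mass $\mu_j$, so Assumption~\ref{a2} holds.

From trap $j$ there are three types of proposal:
\begin{itemize}
\item with probability $1/T_j$, an \emph{exit} to $o$;
\item with probability $1/T_j$, a \emph{switch}, which redraws $b$ and $v$ uniformly;
\item otherwise a \emph{flip}, which replaces $c$ by $1-c$ and redraws $v$ uniformly.
\end{itemize}
From $o$, propose an \emph{entrance} to $x$ in trap $j$ with density $2g(x)/(T_jg(o))$, and propose $o$ with the remaining probability.
Entrances are accepted with probability $\frac12$, flips from $c=0$ with probability $\frac14$, and all other proposals surely.
Only the first two kinds can have nonzero weight.
The chain is irreducible.

Equal states use equal proposals.
Distinct states in the same trap use the same type of move, independent values of $v^\circ$, and, at a switch, opposite values of $b^\circ$.
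All other pairs use independent proposals.

\emph{Recoupling.}
We use the polynomial drift argument of \cite{JR}.
Let $\bar\kappa=\kappa\vee1$, and let $V=T_j^{\bar\kappa}$ on trap $j$ and $V(o)=0$.
On trap $j$ we have $PV-V=-T_j^{\bar\kappa-1}$.
For small $\delta_0$,
\[
  PV(o)=\sum_j\mu_jT_j^{\bar\kappa-1}/g(o)\le\tfrac12 .
\]
Hence, away from $(o,o)$, the function $\bar V(x,y)=V(x)+V(y)$ has drift at most $-\frac14\bar V^{1-1/\bar\kappa}$ along the coupled chain.
By concavity, $(\bar V_t^{1/\bar\kappa}+t/(4\bar\kappa))^{\bar\kappa}$ is a supermartingale until the pair reaches $(o,o)$.
The meeting time from $(x,y)$ therefore has $\bar\kappa$th moment $\lesssim1+\bar V(x,y)$.
Jensen's inequality and Lemma~\ref{lem:split} give $\E^\beta\tau_0^\kappa\lesssim1+\sum_j\mu_jT_j^\kappa<\infty$.

\emph{Lower bound.}
The initial state and each entrance proposal of the primal chain carry independent uniform signs $e$.
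Almost surely, these signs do not affect the other coordinates of any chain.
Each nonzero weight is proportional to exactly one of them.
This represents $S_N$ in the required form.

Let $N_j=\lceil jT_j/\mu_j\rceil\asymp j^3T_j^{1+\kappa}$.
With probability tending to one, the primal chain enters trap $j$ at a state with $c=0$ before time $N_j/2$.
Consider the first such entrance, which has weight zero.
With probability bounded away from zero, it is followed by $n_1$ flips, a switch, $n_2$ flips and an exit, where $n_1,n_2\in[T_j,2T_j]$.

During the flips, $c$ is a two-state chain that spends a fraction $\frac45$ of its time at $0$.
A flip from $0$ has weight $\frac14eT_j^{\kappa/r}$ with probability $\frac34$, and the opposite weight with probability $\frac14$.
By the law of large numbers, the alternatives created in the first $n_1$ flips have total weight $(\frac1{10}+o(1))\,e\,n_1T_j^{\kappa/r}$ in probability.

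These alternatives share the primal value of $b$ until the switch, but differ from the primal chain in $v$.
They then have the opposite value of $b$ for $n_2+1$ steps, and recouple at the exit.
Alternatives created after the switch contribute nothing.
So, with probability bounded away from zero, the coefficient of this sign $e$ has modulus
\[
  \gtrsim T_j^{\,2+\kappa/p+\kappa/r}.
\]
This proves \eqref{eq:goal} if $2+\kappa/p+\kappa/r>(1+\kappa)/a$.
For $a=1$ this is the negation of \eqref{L}, and for $a=2$ it is the negation of \eqref{C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
\emph{The sampler.}
A state is
\[
  (i,c,b,u,v)\in\mathbb N_0\times\mathbb N_0\times\{\pm1\}\times(0,1)\times\mathbb R/\mathbb Z .
\]
We call $i$ its \emph{height} and $c$ its \emph{level}.
Let $Q(0,1)=1$, and let $Q(i,i+1)=\frac13$ and $Q(i,i-1)=\frac23$ for $i\ge1$.
The reversible law $\varrho$ of $Q$ satisfies $\varrho(i)\asymp2^{-i}$.
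Put $g=\varrho(i)2^{-c}\omega_c$, where $\omega_c=1+2^{-c}$.
The score is a nondecreasing function $s(c)$ with $s(0)=0$, and $f=b\,\varphi(i,c,u)$ with $\varphi\ge0$.
Both are chosen below.

Every proposal redraws $(b,u,v)$ uniformly.
With probability $\frac12$ it is a \emph{height move}, which draws $i^\circ\sim Q(i,\cdot)$, keeps $c$, and is always accepted.
Otherwise it is a \emph{level move}, which keeps $i$ and proposes $c^\circ=k$ with probability $2^{-k-1}$.
A level move is accepted with probability $1\wedge\omega_{c^\circ}/\omega_c\ge\frac12$.
A level move with $c^\circ=0$ is called a \emph{reset}.
It has probability $\frac14$, is always accepted, and has weight zero.

Resets make $\{i=0\}$ a small set and the chain aperiodic.
The function $(3/2)^i$ is $\pi$-integrable and satisfies a geometric drift condition outside this set.
Hence the chain is geometrically ergodic.

\emph{The coupling.}
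Fix a function $T(i,c)\in\{3,4,\dots\}$, defined on a subset of $\mathbb N_0^2$ that contains $\{0\}\times\mathbb N_0$.
Primes refer to the alternative.
If $i\ne i'$, the proposals are independent.
If $i=i'$, the two chains use the same type of move, the same $i^\circ$ and $u^\circ$, and, in a level move, the same $c^\circ$.

In the latter case put $\delta=v'-v$.
If $\delta=0$ or $c'<c$, the chains also use the same $(b^\circ,v^\circ)$.
Otherwise call the pair \emph{frozen at $n$} if $\delta=1/n$ for an integer $n\ge3$, and \emph{waiting} if it is not frozen.
The alternative then replaces $(b^\circ,v^\circ)$ as follows:
\begin{itemize}
\item at a move that is not a reset, by $(b^\circ,v^\circ+\delta)$;
\item at a reset, if the pair is frozen at $n$, by $(b^\circ,v^\circ)$ when $u^\circ>1-1/n$, and by $(-b^\circ,v^\circ+\delta)$ otherwise;
\item at a reset, if the pair is waiting, by $(-b^\circ,v^\circ+1/T(i,c'))$ when $T(i,c')$ is defined, and by $(-b^\circ,v^\circ+\delta)$ otherwise.
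\end{itemize}
The sign change and the translation do not depend on $(b^\circ,v^\circ)$, so this is a faithful coupling.
Since $v^\circ$ has a continuous law, a pair almost surely becomes frozen only through the last rule.
From then on the two chains have equal levels and take equal decisions.
A pair frozen at $n$ thus recouples with probability $1/(4n)$ at each step.

\emph{Recoupling.}
A pair is recoupled or frozen after the first reset at which both heights are zero.
By the drift condition for $(3/2)^i+(3/2)^{i'}$ and Lemma~\ref{lem:split}, this time has an exponential tail under $\Pr^\beta$.
Let $A$ be a set of values of $(i,c)$.
By Lemma~\ref{lem:split} again, the $\Pr^\beta$-measure of freezing while $(i,c')\in A$ is at most
\[
  \sum_t\min\{C\rho^t,\pi(A)\}\lesssim\pi(A)\bigl(1+\log(1/\pi(A))\bigr).
\]
So if the domain of $T$ is partitioned into sets $A_j$ on which $T=T_j$, then
\begin{equation}\label{eq:taub}
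  \E^\beta\tau_0^\kappa\lesssim1+\sum_jT_j^\kappa\,\pi(A_j)\bigl(1+\log(1/\pi(A_j))\bigr).
\end{equation}

\emph{The coefficients.}
The signs $b$ do not affect the other coordinates.
Hence $S_N$ is a linear combination of the initial sign and the proposed signs $b_n^\circ$, with coefficients independent of them.
Let $\Gamma_n$ be the coefficient of $b_n^\circ$.

Alternatives of nonzero weight arise from level moves, and always share the primal height.
If exactly one of two chains accepts a level move, it is the chain at the higher level, and the proposed level exceeds the lower level.
An alternative of negative weight therefore has $c'<c$ until it recouples, which happens by the next reset.
An alternative of positive weight starts out waiting and always has $c'\ge c$.
For $n+1<N$ this yields two facts.
\begin{enumerate}
\item[(F1)] Suppose that moves $n$ and $n+1$ are resets; we call this a \emph{double reset}.
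Then all alternatives that have not recoupled at time $n+1$ have nonnegative weight.
If their total weight is $K$, then $\Gamma_n=-2K\varphi(X_{n+1})$.
\item[(F2)] Suppose that move $n$ is a rejected proposal from level $0$ to level $j$, and move $n+1$ is a reset.
Then $\Gamma_n\ge\frac12s(j)\varphi(X_n^\circ)$.
Indeed, the new alternative has weight at least $\frac12s(j)$, and any older one that accepts the proposal has nonnegative weight.
\end{enumerate}
We need one consequence of (F1).
Let $t$ be a stopping time determined by the move types, heights, levels and acceptance variables of the primal chain.
These are independent of the variables $u_n^\circ$.
\begin{enumerate}
\item[(F3)] Suppose that $\varphi\ge u^{-\zeta}$ for some $\zeta\ge0$, that $n$ is large, and that $t+n<N$.
Suppose also that alternatives of total weight $K$ become frozen at $n$ during the $n$ moves up to $t$.
Then $\|\Gamma\|_2\gtrsim Kn^{\zeta\vee1/2}$ with conditional probability bounded away from zero.
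\end{enumerate}
To see this, note that with high probability the next $n$ moves contain $\gtrsim n$ double resets.
With probability at least $(1-1/n)^{2n}$, none of the values $u^\circ$ within $n$ moves of $t$ exceeds $1-1/n$, and then all these alternatives survive.
Given this, those values are independent and uniform on $(0,1-1/n)$.
So, with probability bounded away from zero, one of the double resets begins with $u^\circ\le1/n$.
Now (F3) follows from (F1).

If \eqref{Lg} fails and $a=1$, or if \eqref{Cg} fails and $a=2$, then at least one of the following four cases applies.

\medskip\noindent\emph{Cases 1 and 2: $\frac1p+\frac1r>\frac1a$, or $\frac1r+\frac1{(p\wedge2)\kappa}>\frac1a$.}
For $\eta<1$ close to one, take
\[
  s(c)=2^{\eta c/r}\one_{\{c\ge1\}},\qquad
  \varphi=2^{\eta c/p}+u^{-\eta/p},\qquad
  T(i,c)=T_c=\lceil3\cdot2^{\eta c/\kappa}\rceil .
\]
Assumption~\ref{a2} holds, and \eqref{eq:taub} with $A_j=\{c=j\}$ gives Assumption~\ref{a3}.
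Divide time into triples of moves.
Call a triple \emph{good} if it consists of a reset, a rejected proposal of level $j$, and a reset.
Triples are good independently, each with probability $\gtrsim2^{-j}$.
A good triple leaves an alternative of weight at least $\frac12s(j)$ frozen at $T_j$.

In Case 1 take $N_j=2^j$.
A good triple occurs in time with probability bounded away from zero.
Then (F2) gives $\|\Gamma\|_2\gtrsim2^{\eta j(1/p+1/r)}$, which proves \eqref{eq:goal}.

In Case 2 put $n_j=T_j\vee2^j$ and $N_j=3n_j$.
Let $t=T_j$ if $T_j\ge2^j$, and otherwise let $t$ be the end of the first good triple.
With probability bounded away from zero, $t\le n_j$ and $\gtrsim n_j2^{-j}$ good triples end within the $T_j$ moves up to $t$.
By (F3), with probability bounded away from zero,
\[
  \frac{\|\Gamma\|_2}{N_j^{1/a}}
  \gtrsim n_j^{1-1/a}\,2^{-j}\,s(j)\,T_j^{\eta/(p\wedge2)}
  \ge2^{\,j\left(\eta/r+\eta^2/((p\wedge2)\kappa)-1/a\right)} .
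\]
The right side tends to infinity if $\eta$ is close enough to one.

\medskip\noindent\emph{Cases 3 and 4: $p\le a$, or $a=2$ and $\kappa\le1$.}
Take $s(c)=\one_{\{c\ge1\}}$, $L_j=2^j$ for $j\ge1$, and $N_j=j2^{L_j}$.
Let $T(0,c)=3$ and $T(L_j,c)=T_j$, and leave $T$ undefined at all other heights.

The mean time for the height to reach $L_j$ from below is $\lesssim2^{L_j}$.
So, with probability tending to one, the height starts below $L_{j-1}$ and reaches $L_j$ before time $N_j/2$.
Between its last visit to $L_{j-1}$ and this first visit to $L_j$, it makes at least $L_j/2-1$ sojourns at heights where $T$ is undefined.

Condition on the sequence of successive heights.
Each of these sojourns begins, independently and with probability bounded away from zero, with a reset followed by a rejected level move.
This creates an alternative of weight at least $\frac12$, which is still waiting on arrival at $L_j$.
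With probability $\frac1{16}$ the arrival is followed by a double reset.
Thus, with probability bounded away from zero, alternatives of total weight $\gtrsim L_j$ are frozen at $T_j$ simultaneously.

In Case 3 let $T_j=3$, so that $\tau_0$ has all moments under $\Pr^\beta$.
Let $\varphi=(2^{L_j}/j^2)^{1/a}$ at height $L_j$, and $\varphi=0$ at all other heights.
Then $f\in L^a(\pi)\subset L^p(\pi)$, and (F1) gives
\[
  \|\Gamma\|_2/N_j^{1/a}\gtrsim L_j/j^{3/a}\to\infty .
\]
In Case 4 let $\varphi=1$ and $T_j=3\vee\lceil2^{L_j}/(j^2L_j)\rceil$.
Then $\E^\beta\tau_0<\infty$ by \eqref{eq:taub}, and (F3) gives
\[
  \|\Gamma\|_2/\sqrt{N_j}\gtrsim L_j\sqrt{T_j/N_j}\gtrsim\sqrt{L_j}/j^{3/2}\to\infty .
\]
Both bounds hold with probability bounded away from zero, which proves \eqref{eq:goal} in the remaining cases.
\end{proof}

\end{document}
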